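\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bbP}{\mathbb P}\newcommand{\bbE}{\mathbb E}
\newcommand{\Ec}{E_{\rm c}}\newcommand{\Esp}{E_{\rm sp}}
\newcommand{\Pe}{{\rm P}_{\rm e}}\newcommand{\eps}{\varepsilon}
\newcommand{\dotleq}{\stackrel{.}{\le}}

\title{On the Reliability Function of the Relay Channel\\ at Rates Close to Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
At a rate $\Delta$ below the capacity of a noisy degraded relay channel, the known block-Markov error exponent has order $\Delta^3$, whereas the cutset exponent has order $\Delta^2$. We derive two decode-forward exponents that are not divided by the number of blocks, and an upper bound that goes beyond the cutset bound. When the relay does not hear its own signal, they give two tight results. First, if the cut at the destination is the only bottleneck, the reliability function equals the sphere-packing exponent on an interval of rates below capacity. Second, for degraded channels with positive transition probabilities whose capacity can be achieved using every relay symbol, the reliability function has order $\Delta^2$, $\Delta^{5/2}$ or $\Delta^3$, and a single-letter test decides which. All three orders occur. Two identical binary symmetric channels in cascade have order $\Delta^3$, so the cutset exponent is not achievable in general.
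\end{abstract}

\section{Introduction}
In the discrete memoryless relay channel (DM-RC), a source with input $X_1$ communicates with a destination that observes $Y_3$. It is helped by a relay that observes $Y_2$ and sends $X_2$. Cover and El Gamal~\cite{CEG} showed that decode-forward achieves the rate
\begin{equation}\label{eq:C}
C:=\max_{P_{X_1X_2}}\min\{I(X_1;Y_2|X_2),\,I(X_1X_2;Y_3)\},
\end{equation}
and that $C$ is the capacity if the channel is physically degraded. We study the reliability function $E(R)$, in particular at $R=C-\Delta$ with $\Delta$ small.

The best general bounds that we know are those of Tan~\cite{Tan}. His partial decode-forward bound with $b$ blocks is
\begin{equation}\label{eq:tan}
E(R)\ge \frac1b\min\{F(R'),G(R'),\tilde G(R'')\},\qquad R'+R''=\frac{b}{b-1}R,
\end{equation}
where $F$, $G$ and $\tilde G$ are random coding exponents for a single block. On a noisy degraded channel one needs $b>C/\Delta$ and the minimum is $O(\Delta^2)$, so \eqref{eq:tan} is $O(\Delta^3)$. Tan's upper bound is based on the cutset bound and has order $\Delta^2$, as for a point-to-point channel. One might guess that the factor $1/b$ is an artifact of the scheme, and that a cutset exponent is the truth at high rates. We show that this guess is right for some channels and wrong for others.

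\subsection{Main Contributions}
Theorem~\ref{thm:pdf} is a partial decode-forward exponent for every DM-RC and every rate. It contains \eqref{eq:tan} as a special case. Near $C$ it gives $E(C-\Delta)\ge c\Delta^2\beta(\Delta)$, where the \emph{backlog} $\beta(\Delta)\ge\Delta$ is a single-letter measure of how far the relay can run ahead of the destination.

Theorem~\ref{thm:dyn} is an exponent for a relay that keeps revising its estimate of the message. It applies when the relay does not hear its own signal, and the number of blocks does not appear in it. It yields the exact reliability function at high rates when the cut at the destination is the only bottleneck (Theorem~\ref{thm:exact}).

Theorem~\ref{thm:upper} is the upper bound $E(C-\Delta)\le K\min\{\Delta^2,\beta(\Delta)\sigma(\Delta)^2\}$ for noisy degraded channels, where the \emph{surplus} $\sigma(\Delta)$ is a second single-letter quantity. The bound holds for all codes, whether or not the relay tries to decode. Together, the bounds give our main result, the classification into the orders $\Delta^2$, $\Delta^{5/2}$ and $\Delta^3$ (Theorem~\ref{thm:order}).

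\subsection{Related Work}
Besides \cite{Tan}, the closest work is that of Bradford and Laneman~\cite{BL} on block-Markov exponents. Zhang and Mitra~\cite{ZM} compare multihop strategies. Streaming versions of decode-forward are studied in \cite{NR,NNL}, and oblivious relays in \cite{WJ}. Following Huleihel, Polyanskiy and Shayevitz~\cite{HPS}, Ling and Scarlett~\cite{LS} proved that two identical channels in cascade have the same exponent as one channel in the limit of zero rate. Our upper bound shows that near capacity even the orders differ. Fong and Tan~\cite{FT} bound the second-order term for the Gaussian degraded channel and leave its scaling open. We know of no earlier result that determines the order of $E(C-\Delta)$ for these channels.

Several of our tools are borrowed. Obtaining a block exponent from a terminated tree code goes back to Forney~\cite{Forney}. Covering the errors of a tree decoder by intervals is due to Schulman~\cite{Schulman}; see also \cite{RS}. A relay that listens until it can decode appears in \cite{AES}. The converse half of Theorem~\ref{thm:exact} is a reduction to the sphere-packing bound with feedback of Augustin and Nakibo\u{g}lu~\cite{Nak}. In Theorem~\ref{thm:upper}, the fact that a good code becomes undecodable under slightly stronger noise is a discrete analogue of \cite{PSS}. Conditionally independent copies were used by Zhang and Yeung~\cite{ZY}, and copies of channel outputs or auxiliary receivers were used for relay capacity in \cite{WOX,EGN}. We copy the message given the relay's observation.

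\subsection{Structure of Paper}
Section~\ref{sec:prelim} contains definitions. Sections~\ref{sec:pdf} and~\ref{sec:dyn} give the achievable exponents, Section~\ref{sec:upper} the upper bound, and Section~\ref{sec:order} the classification. Each of these four sections has its statements first, then remarks, then proofs. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:concl} says what remains open.

\section{Preliminaries}\label{sec:prelim}
\subsection{General Notation}
Alphabets are finite and logarithms are natural. We write $\hat I$ for empirical mutual information~\cite{CK}, $\delta_y$ for the point mass at $y$, and $|x|^+=\max\{x,0\}$. The relation $a_n\dotleq b_n$ means that $a_n/b_n$ is bounded by a polynomial in $n$. The letters $c$ and $K$ denote positive constants that depend only on the channel and may change between occurrences. Unless stated otherwise, $O(\cdot)$ and $\Theta(\cdot)$ refer to $\Delta\downarrow0$. We fix
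\[
\Lambda:=\log(|\cY_2||\cY_3|),\qquad K_0:=2(1+|\cY_2||\cY_3|).
\]

\subsection{The Relay Channel and Its Reliability Function}
A DM-RC is a stochastic matrix $W(y_2,y_3|x_1,x_2)$. Its $Y_3$-marginal is denoted by $W_3$. In a code of length $n$ and rate $R$, the message $M$ is uniform on a set of at least $e^{nR}$ elements. The source sends $X_1^n=f(M)$, the relay sends $X_{2i}=g_i(Y_2^{i-1})$, and the destination estimates $M$ from $Y_3^n$ with average error probability $\Pe$. The reliability function $E(R)$ is the supremum of $\liminf_n-\frac1n\log\Pe$ over sequences of such codes. Throughout, $C$ is given by \eqref{eq:C} and is assumed positive.

\begin{definition}
The channel has \emph{no self-interference} if the $Y_2$-marginal of $W$ is a matrix $W_1(y_2|x_1)$ that does not depend on $x_2$. It is \emph{noisy degraded} if
\begin{equation}\label{eq:deg}
W(y_2,y_3|x_1,x_2)=W_1(y_2|x_1)\,W_2(y_3|y_2,x_2)
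\end{equation}
and there are $y_2^*$, $y_3^*$ and $\omega>0$ such that $W_1(y_2^*|x_1)\ge\omega$ and $W_2(y_3^*|y_2,x_2)\ge\omega$ for all $x_1,y_2,x_2$.
\end{definition}
Note that \eqref{eq:deg} includes the absence of self-interference. The last condition holds for matrices with positive entries and for erasure channels.

\subsection{Backlog and Surplus}
For a distribution $P$ of $(X_1,X_2)$, let
\[
I_0(P):=I(X_1;Y_2),\qquad I_1(P):=I(X_1;Y_2|X_2),\qquad I_2(P):=I(X_1X_2;Y_3).
\]
The functions $I_1$ and $I_2$ are concave. We use $I_0$ only when there is no self-interference; then it is concave too, and $I_0=I_1+I(X_2;Y_2)$.

A \emph{schedule} $(t,P,P')$ uses $P(\tau)=P$ for $\tau\in[0,t]$ and $P(\tau)=P'$ for $\tau\in(t,1]$. Its cut value at time $\tau$ is
\[
\Phi(\tau):=\int_0^\tau I_1(P(s))\,ds+\int_\tau^1I_2(P(s))\,ds .
\]
\begin{definition}
For $\Delta\ge0$ and $R=C-\Delta$, the \emph{backlog} and the \emph{surplus} are
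\begin{align}
\beta(\Delta)&:=\max_{(t,P,P')}\{\Phi(t)-R:\ \Phi(0)\ge R,\ \Phi(1)\ge R\},\label{eq:beta}\\
\sigma(\Delta)&:=\max_P\{I_0(P)-R:\ I_1(P)\ge R,\ I_2(P)\ge R\}.\label{eq:sigma}
\end{align}
\end{definition}
Both functions are nondecreasing and at least $\Delta$. Both are values of concave programs; for $\beta$, take the measures $tP$ and $(1-t)P'$ as variables. Hence they are concave in $\Delta$, and
\begin{equation}\label{eq:scale}
\beta(x\Delta)\le x\beta(\Delta),\qquad \sigma(x\Delta)\le x\sigma(\Delta)\qquad(x\ge1).
\end{equation}

\subsection{Background on Error Exponents}
Let $(A,B)\sim P$ be the input of a channel $T$ whose output $Y$ is $Y_2$, $Y_3$ or the pair. Gallager's function~\cite{Gal} and its constant composition version are
\begin{align*}
E_0(\rho;A\to Y|B)&:=-\log\sum_{b,y}P(b)\Big(\sum_aP(a|b)T(y|a,b)^{\frac1{1+\rho}}\Big)^{1+\rho},\\
\Ec(\rho;A\to Y|B)&:=\min_V\big\{D(V\|T|P)+\rho I_V(A;Y|B)\big\},
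\end{align*}
where $I_V$ is computed with $V$ in place of $T$. A constant $B$ is omitted. We use the standard facts that $\Ec\ge E_0\ge0$ \cite[Prob.~10.24]{CK}, and that $E_0$ is concave in $\rho$ with value $0$ and slope $I(A;Y|B)$ at $\rho=0$. The next lemma is a standard estimate, proved in the Appendix.

\begin{lemma}\label{lem:quad}
For $0\le\rho\le\frac12$ we have $E_0(\rho;A\to Y|B)\ge\rho I(A;Y|B)-K_0\rho^2$.
\end{lemma}
Consider several such channels, with mutual informations $I^{(i)}$ and weights $\ell_i\ge0$ of sum at most $\ell$. If $r\ge0$ and $x:=\sum_i\ell_iI^{(i)}-r\ge0$, the choice $\rho=x/(2K_0\ell)\le\frac12$ gives
\begin{equation}\label{eq:slack}
\max_{0\le\rho\le1}\Big\{\sum_i\ell_i\Ec^{(i)}(\rho)-\rho r\Big\}\ge\frac{x^2}{4K_0\ell}.
\end{equation}

\section{Partial Decode-Forward with Unequal Blocks}\label{sec:pdf}
\subsection{The Error Exponent}
\begin{theorem}\label{thm:pdf}
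Let $W$ be any DM-RC. Fix lengths $\ell_1,\dots,\ell_b>0$ with sum $1$, distributions $P_1,\dots,P_b$ of $(U,X_1,X_2)$, and rates $r_1,\dots,r_b,r''\ge0$ with sum $R$. Write $\Ec^{(j)}$ for $\Ec$ under $P_j\times W$. With all maxima over $\rho\in[0,1]$, let
\begin{align*}
F_j&:=\max_\rho\big\{\ell_j\Ec^{(j)}(\rho;U\to Y_2|X_2)-\rho r_j\big\},\\
G_j&:=\max_\rho\Big\{\ell_j\Ec^{(j)}(\rho;U\to Y_3|X_2)+\sum_{i>j}\ell_i\Ec^{(i)}(\rho;UX_2\to Y_3)-\rho\sum_{i\ge j}r_i\Big\},\\
\tilde G&:=\max_\rho\Big\{\sum_i\ell_i\Ec^{(i)}(\rho;X_1\to Y_3|UX_2)-\rho r''\Big\}.
\end{align*}
Then $E(R)$ is at least the minimum of $F_j$ and $G_j$ over all $j$ with $r_j>0$, and of $\tilde G$ if $r''>0$.
\end{theorem}

\begin{corollary}\label{cor:static}
For every DM-RC and $0<\Delta\le C$:
\begin{enumerate}
\item[(a)] $E(C-\Delta)\ge c\Delta^2\beta(\Delta)$.
\item[(b)] If some $P$ has $I_1(P)\ge C+\theta$ with $\theta>0$ and $I_2(P)\ge C-\Delta/2$, then $E(C-\Delta)\ge c\Delta\min\{\Delta,\theta^2\}$.
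\end{enumerate}
\end{corollary}

\subsection{Remarks on the Error Exponent}\label{sec:pdfrem}
\begin{enumerate}
\item The exponents in \eqref{eq:tan} have the form $\min_V\{D+|I_V-R'|^+\}$, which equals $\max_\rho\{\Ec(\rho)-\rho R'\}$ by the minimax theorem. Take equal lengths and distributions, $r_j=R'/b$ for $j<b$, $r_b=0$ and $r''=(b-1)R''/b$. Then $F_j=F(R')/b$, $G_j\ge(b-j)G(R')/b$ and $\tilde G\ge\tilde G(R'')$. So Theorem~\ref{thm:pdf} contains \cite[Thm.~1]{Tan}. As there, the decoders do not need to know the channel.

\item On a noisy degraded channel, \eqref{eq:tan} is $O(\Delta^3)$ for every choice of its parameters. Indeed, it vanishes unless $bR/(b-1)<C$, that is, $1/b<\Delta/C$. Now mix each of its three channels, with weight $\eps=\Delta/C$, with the constant output $y_2^*$ or $y_3^*$. This costs divergence at most $\eps^2/\omega$ and multiplies each mutual information by at most $1-\eps$. Since $R'+R''\ge(1-\eps)C$, one of the three exponents is at most $\eps^2/\omega$.
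\end{enumerate}

\subsection{Proofs of Theorem~\ref{thm:pdf} and Corollary~\ref{cor:static}}
\begin{proof}[Proof of Theorem~\ref{thm:pdf}]
Block $j$ has length $n_j=\lfloor\ell_jn\rfloor$, and we replace $P_j$ by an $n_j$-type that tends to it. The message is $(m_1,\dots,m_b,m'')$, where $m_j$ takes $\lceil e^{nr_j}\rceil$ values and $m''$ takes $\lceil e^{nr''}\rceil$ values. Write $m^j=(m_1,\dots,m_j)$.

Independently for each block $j$, draw a superposition code with joint type $P_j$. For each $m^{j-1}$, the word $x_2(m^{j-1})$ is uniform on its type class. For each $m^j$, the word $u(m^j)$ is uniform on its shell around $x_2(m^{j-1})$. For each $(m^j,m'')$, the word $x_1(m^j,m'')$ is uniform on its shell around these two words.

In block $j$ the source sends $x_1(m^j,m'')$, and the relay sends the $x_2$-word of its estimate of $m^{j-1}$. The relay then estimates $m_j$ by maximizing $\hat I(u\wedge y_2|x_2)$ in that block. At the end, the destination maximizes $\sum_jn_j\hat I(ux_2\wedge y_3)$ over $m^b$, and then $\sum_jn_j\hat I(x_1\wedge y_3|ux_2)$ over $m''$. Here the $j$th term is computed in block $j$.

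Compare this with the system in which the relay always sends the correct word. The two can be coupled to agree until the relay first errs. So it suffices to bound, in the second system, the probability that each decision is wrong when the earlier ones are right.

Consider the decision on $m^b$. The uniform law on a shell is at most a polynomial times the corresponding product law. Hence, given the true $u$- and $x_2$-words, the outputs have conditional types $V_i$, $i\ge j$, with probability $\dotleq\exp(-\sum_{i\ge j}n_iD(V_i\|T_i|P_i))$. Here $T_i$ is the channel from $(U,X_2)$ to $Y_3$ under $P_i$.

A competitor that first differs from the truth in $m_j$ shares with it all words before block $j$, as well as the $x_2$-word of block $j$. Their contributions to the two scores cancel. Its other words are drawn independently. By the usual type counting~\cite[Ch.~2]{CK}, it scores at least as much as the truth with conditional probability
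\[
\dotleq\exp\Big(-n_jI_{V_j}(U;Y_3|X_2)-\sum_{i>j}n_iI_{V_i}(UX_2;Y_3)\Big).
\]
There are at most $2^b\exp(n\sum_{i\ge j}r_i)$ such competitors. Apply the union bound, use $\min\{1,x\}\le x^\rho$, and sum over the polynomially many types. This gives $G_j$. The same computation for the relay's decision in block $j$ gives $F_j$, and for the decision on $m''$ it gives $\tilde G$. Finally, $\Ec$ is lower semicontinuous in the joint law of input and output, so nothing is lost as the types tend to $P_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:static}]
Let $R=C-\Delta$, and take $U=X_1$ and $r''=0$.

(a) Take a schedule that attains $\beta:=\beta(\Delta/2)$. We have $\beta(\Delta)/2\le\beta\le\Lambda$. Since $\Phi$ is affine on $[0,t]$ and on $[t,1]$,
\[
\Phi(\tau)-R\ge w(\tau):=\Delta/2+\beta\min\{\tau,1-\tau\}.
\]
Let $c_0=1/(4\Lambda)$. As blocks, take the maximal dyadic intervals $J\subset[0,1]$ with $|J|\le c_0\min_Jw$. They form a finite partition of $[0,1]$. The parent of a block violates this inequality, and $w$ is $\beta$-Lipschitz. Therefore
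\[
c_0w(\tau)/4\le\ell_j\le c_0w(\tau)\qquad\text{for $\tau$ in block $j$}.
\]
It follows that $\sum_j\sqrt{\ell_j}\le\int_0^12(c_0w)^{-1/2}\le6(c_0\beta)^{-1/2}$. Put $\eta=\Delta\sqrt{c_0\beta}/48$, so that $\eta\sum_j\sqrt{\ell_j}\le\Delta/8$.

Let $P_j$ be the average of $P(\tau)$ over block $j$, and let
\[
r_j=\Big|\int_{\text{block }j}I_1(P(\tau))\,d\tau-\eta\sqrt{\ell_j}\Big|^+ .
\]
These rates sum to at least $\Phi(1)-\Delta/8\ge R$. Reduce them, starting from the last, until the sum is $R$.

Suppose $r_j>0$. Concavity of $I_1$ and \eqref{eq:slack} give $F_j\ge\eta^2/(4K_0)$. If block $j$ ends at $\tau$, concavity of $I_2$ gives
\[
\sum_{i>j}\ell_iI_2(P_i)-\sum_{i\ge j}r_i\ge\Phi(\tau)-\Lambda\ell_j-R-\frac\Delta8\ge\frac34w(\tau)-\frac\Delta8\ge\frac\Delta4 .
\]
So $G_j\ge\Delta^2/(64K_0)$. Both bounds are at least $c\Delta^2\beta(\Delta)$.

(b) Use $P$ in $b=\lceil4C/\Delta\rceil$ equal blocks, with $r_j=C/b$ until the total reaches $R$. Suppose $r_j>0$. Then $F_j\ge\theta^2/(4K_0b)$. Also $(1-j/b)I_2(P)-\sum_{i\ge j}r_i\ge\Delta/2-C/b\ge\Delta/4$, so again $G_j\ge\Delta^2/(64K_0)$.
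\end{proof}

\section{Decode-Forward with Revised Estimates}\label{sec:dyn}
\subsection{The Error Exponent and the Exact Reliability Function}
\begin{theorem}\label{thm:dyn}
Let $W$ have no self-interference. Fix a distribution $P$ of $(X_1,X_2)$, parameters $\rho,s\in(0,1]$ and rates $0\le R<r$. Let $1/L$ be the smallest nonzero value of $P_{Y_3}$, and put
\begin{align*}
\phi&:=E_0(\rho;X_1X_2\to Y_3), & u&:=E_0(s;X_1\to Y_2|X_2)-sr,\\
\kappa&:=\phi+\rho\log L, & v&:=\min\{E_0(s;X_1\to Y_2)-sr,\ E_0(s;X_2\to Y_2)\}.
\end{align*}
If $\phi\ge\rho r$ and $u\ge0$, then
\begin{equation}\label{eq:dyn}
E(R)\ge\frac{v}{v+2\kappa}\Big(1-\frac Rr\Big)\phi .
\end{equation}
If moreover $u\ge4\kappa$, then $E(R)\ge(1-R/r)\phi$.
\end{theorem}

\begin{corollary}\label{cor:dyn}
If $W$ has no self-interference and $\sigma(0)>0$, then $E(C-\Delta)\ge c\Delta^2$ for all small $\Delta$.
\end{corollary}

Let $C_3:=\max_PI_2(P)$ and $E_0^*(\rho):=\max_PE_0(\rho;X_1X_2\to Y_3)$. The sphere-packing exponent of $W_3$ is $\Esp(R):=\sup_{\rho\ge0}\{E_0^*(\rho)-\rho R\}$.

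\begin{theorem}[Exact Reliability Function]\label{thm:exact}
Let $W$ have no self-interference, and suppose that $E_0^*(\rho)$ is not identically $\rho C_3$. Suppose there is $\theta>0$ such that, for all small $\rho>0$, some $P_\rho$ attaining $E_0^*(\rho)$ has $I_1(P_\rho)\ge C_3+\theta$. Then $C=C_3$, and there is $R_0<C$ such that
\[
E(R)=\Esp(R)\qquad\text{for }R_0<R<C.
\]
\end{theorem}

\subsection{Remarks on the Error Exponent}
\begin{enumerate}
\item The term $E_0(s;X_2\to Y_2)$ has a simple meaning. When source and relay cooperate, the source's signal carries information about earlier sub-messages. A relay that has failed to decode can use this signal as a retransmission.
\item Theorem~\ref{thm:exact} does not assume degradedness. Its condition on $E_0^*$ holds if some output of $W_3$ is reachable from every input, because $E_0^*$ is then bounded. Its condition on $P_\rho$ holds, by compactness, if every maximizer of $I_2$ has $I_1>C_3$.
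\end{enumerate}

\subsection{Proofs of Theorem~\ref{thm:dyn}, Corollary~\ref{cor:dyn} and Theorem~\ref{thm:exact}}
\begin{proof}[Proof of Theorem~\ref{thm:dyn}]
Fix $b$. We use $b$ blocks of length $k$ and take $n=bk$; leftover channel uses are ignored. The sub-message $m_j$ takes $\lceil e^{kr}\rceil$ values for $j\le b':=\lfloor bR/r\rfloor+1$ and one value for $j>b'$. Put $E^*=(1-R/r)\phi$.

{\bf Codebook:} Independently for each block $j$, draw a word $x_2(m^{j-1})$ i.i.d.\ from $P_{X_2}$ for each $m^{j-1}$. On top of it, draw a word $x_1(m^j)$ from $P_{X_1|X_2}$ for each $m_j$. The source sends $x_1(m^j)$ in block $j$.

{\bf Relay:} Before each time $T$ in block $j$, the relay scores every prefix $m^{j-1}$. The score is the product of $W_1(y_2|x_1)$ over blocks $1,\dots,j-1$ and of $P_{Y_2|X_2}(y_2|x_2)$ over the times of block $j$ before $T$, evaluated on the words of that prefix. The relay sends the current symbol of the $x_2$-word of a prefix with the highest score. Call $T$ \emph{bad} if this prefix is wrong.

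{\bf Destination:} For $x=(x_1,x_2)$, let
\[
g(x,y)=\frac{W_3(y|x)^{1/(1+\rho)}}{\sum_{x'}P(x')W_3(y|x')^{1/(1+\rho)}},
\]
with $g=0$ if the denominator vanishes. Then $g\le L$ and $\sum_xP(x)g(x,y)\le1$. Also $\bbE[g(X,Y_3)^{-\rho}]=e^{-\phi}$ under $P\times W_3$. The destination maximizes $\prod_j\Gamma_j(m)$, where
\[
\Gamma_j(m)=\sum_{\tau=0}^k\ \prod_{t=(j-1)k+\tau+1}^{jk}g(x_t(m),y_{3t})\ \ge1
\]
and $x_t(m)$ is the pair of code symbols of $m$ at time $t$. The sum over $\tau$ lets the destination disregard an initial segment of each block.

{\bf Coupling:} By symmetry, fix the true message. At each time, draw $Y_2$ from $W_1$. Then draw a potential output $Y_3(x_2)$ for every $x_2$ from the conditional law given $(X_1,x_2,Y_2)$. Let $Y^\circ$ be the potential output for the correct relay symbol. At times that are not bad, $Y_3=Y^\circ$. The collections of words, $Y_2$'s and potential outputs that belong to different blocks are independent.

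{\bf Relay errors:} For $T$ in block $j$ and $i<j$, let $\cA(i,T)$ be the event that some prefix first differing from the truth in $m_i$ scores at least as much as the true prefix at time $T$. Factors from blocks before $i$ cancel, so this event depends only on blocks $i,\dots,j$.

There are at most $2^be^{kr(j-i)}$ such prefixes. Each shares the true $x_2$-word in block $i$ and has independent words afterwards. Gallager's bound with parameter $s$ therefore gives
\begin{align*}
\bbP(\cA(i,T))\le2^b\exp\Big(&-ku-(j-1-i)k\,[E_0(s;X_1\to Y_2)-sr]\\
&-(T-1-(j-1)k)\,E_0(s;X_2\to Y_2)\Big).
\end{align*}
By Jensen's inequality, $E_0(s;X_1\to Y_2)\ge E_0(s;X_1\to Y_2|X_2)$. Hence $v\ge0$ and
\begin{equation}\label{eq:A}
\bbP(\cA(i,T))\le2^b\exp\big(-\max\{v(T-1-ik),\,uk(j-i)\}\big).
\end{equation}

Let $T_1$ be the last bad time, and let $i_1$ index the first wrong sub-message in the estimate at that time. Let $T_2$ be the last bad time not exceeding $i_1k$, and continue in this way. This yields a \emph{pattern} $(i_\nu,T_\nu)_\nu$ of length at most $b$, which is empty if no time is bad. There are polynomially many patterns.

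For a given pattern, let $j_\nu$ be the block of $T_\nu$, and define
\[
\cA=\bigcap_\nu\cA(i_\nu,T_\nu),\qquad \cB=\bigcup_\nu(i_\nu k,T_\nu],\qquad \cD=\bigcup_\nu((i_\nu-1)k,j_\nu k].
\]
If this pattern occurs, then $\cA$ occurs and all bad times lie in $\cB\subset\cD$. The event $\cA$ depends only on the blocks that make up $\cD$.

Since $j_{\nu+2}\le i_{\nu+1}<i_\nu$, the events $\cA(i_\nu,T_\nu)$ with $\nu$ of one parity are independent. One parity class has $\sum(T_\nu-1-i_\nu k)\ge(|\cB|-b)/2$. Since $|\cD|\le2k\sum_\nu(j_\nu-i_\nu)$, one parity class has $\sum k(j_\nu-i_\nu)\ge|\cD|/4$. By \eqref{eq:A},
\begin{equation}\label{eq:pattern}
\bbP(\cA)\dotleq\exp\big(-\max\{v|\cB|/2,\,u|\cD|/4\}\big).
\end{equation}

{\bf Destination errors:} Let $\cS$ be a fixed set of times that meets each block in an initial segment. Both $\cB$ and $\cD$ are of this form. Suppose that all bad times lie in $\cS$, and that a competitor $\bar m$ first differs from the true $m$ in $m_i$. The factors $\Gamma_j$ with $j<i$ are common to both. For the others,
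\begin{align}
\prod_{j\ge i}\Gamma_j(m)&\ge\prod_{t>ik,\ t\notin\cS}g(x_t(m),Y_t^\circ),\label{eq:true}\\
\prod_{j\ge i}\Gamma_j(\bar m)&\le(k+1)L^{|\cS|+k}\prod_{j>i}\sum_{\tau=0}^k\ \prod_{\substack{(j-1)k+\tau<t\le jk\\ t\notin\cS}}g(x_t(\bar m),Y_t^\circ).\label{eq:wrong}
\end{align}
Let $\cE(\cS)$ be the event that, for some competitor, the right side of \eqref{eq:wrong} is at least the right side of \eqref{eq:true}. It involves no time in $\cS$.

Given the true words and $Y^\circ$, the right side of \eqref{eq:wrong} has mean at most $(k+1)^bL^{|\cS|+k}$. Apply Markov's inequality, take the union bound to the power $\rho$, and average. This gives
\begin{align}
\bbP(\cE(\cS))&\dotleq\sum_{i\le b'}\exp\big(\rho kr(b'-i+1)+\rho(|\cS|+k)\log L-\phi(n-ik-|\cS|)\big)\nonumber\\
&\dotleq\exp\big(-nE^*+\kappa|\cS|+2\kappa k\big),\label{eq:dest}
\end{align}
where we used $\rho r\le\phi$ and $kb'\le nR/r+k$.

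{\bf Conclusion:} An error with a given pattern implies $\cA\cap\cE(\cB)$. Bound its probability by the smaller of \eqref{eq:pattern} and \eqref{eq:dest}. Since $\max\{vx/2,E^*-\kappa x\}\ge E^*v/(v+2\kappa)$ for every $x$, we get \eqref{eq:dyn} up to a loss of $2\kappa/b$.

An error with that pattern also implies $\cA\cap\cE(\cD)$, and these two events are independent. If $u\ge4\kappa$, the product of \eqref{eq:pattern} and \eqref{eq:dest} gives the exponent $E^*-2\kappa/b$. In both cases $b$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dyn}]
Let $P$ attain $\sigma(0)$. If $I_1(P)>C$, use Corollary~\ref{cor:static}(b). Otherwise $I(X_2;Y_2)=I_0(P)-C=\sigma(0)$. Take $r=C-\Delta/2$ and $\rho=s=\Delta/(2K_0)$. Lemma~\ref{lem:quad} gives $\phi\ge\rho r$, $u\ge0$ and, for $\Delta\le\sigma(0)$, $v\ge\rho\sigma(0)/2$. Since $\kappa\le\rho(\Lambda+\log L)$, the first factor in \eqref{eq:dyn} is bounded below. The remaining factors are at least $\rho\Delta/2$.
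\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:quad}, $I_2(P_\rho)\ge E_0^*(\rho)/\rho\to C_3$ as $\rho\downarrow0$, so $C=C_3$. The ratio $E_0^*(\rho)/\rho$ is nonincreasing. It is strictly below $C_3$ for every $\rho>0$. Otherwise, for some $P$, the function $E_0$ would equal $\rho C_3$ on an interval, and hence everywhere by analyticity.

Consequently, for $R$ close to $C$, the supremum defining $\Esp(R)$ is attained at some $\rho>0$, and $\rho\to0$ as $R\uparrow C$. Apply Theorem~\ref{thm:dyn} with $P=P_\rho$, $r=E_0^*(\rho)/\rho\in(R,C]$ and $s=\theta/(2K_0)$. Lemma~\ref{lem:quad} gives $u\ge\theta^2/(4K_0)$. The output law of $P_\rho$ tends to the capacity-achieving output law of $W_3$, which is positive on every reachable output~\cite[Sec.~4.5]{Gal}. So $L$ stays bounded and $\kappa\to0$. For $R$ close to $C$ we thus have $u\ge4\kappa$, and $E(R)\ge E_0^*(\rho)-\rho R=\Esp(R)$.

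For the converse we use \cite[Thm.~1]{Nak}. It implies that codes for the channel $W_3$ with perfect output feedback satisfy $\limsup_n-\frac1n\log\Pe\le\Esp(R)$ whenever $\lim_{\rho\to\infty}E_0^*(\rho)/\rho<R<C_3$. An encoder with feedback can run any relay code, by sampling each $Y_{2i}$ from its conditional law given $(X_{1i},X_{2i},Y_{3i})$. Fixing the best value of its private randomness gives a deterministic feedback code whose error probability is no larger. Hence $E(R)\le\Esp(R)$.
\end{proof}

\section{An Upper Bound for the Reliability Function}\label{sec:upper}
\subsection{The Upper Bound}
\begin{theorem}\label{thm:upper}
Let $W$ be noisy degraded. For $0<\Delta\le C/6$, every code of length $n\ge1/\Delta$ and rate $C-\Delta$ satisfies
\[
\Pe\ge(\Delta/C)^2\exp\big(-Kn\min\{\Delta^2,\beta(\Delta)\sigma(\Delta)^2\}\big).
\]
In particular, $E(C-\Delta)\le K\min\{\Delta^2,\beta(\Delta)\sigma(\Delta)^2\}$.
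\end{theorem}

\subsection{Remarks on the Upper Bound}
\begin{enumerate}
\item The proof raises the relay's noise by $O(\sigma)$ in one window of time. This leaves the relay uncertain about a constant fraction of the source symbols in the window. Such a relay must either withhold information or forward noise, in an amount proportional to the length of the window. A code can afford only $O(n\beta)$ of either. So a window of length of order $n\beta$ suffices, and the change of measure costs $O(n\beta\sigma^2)$.

\item The upper bound of \cite[Thm.~3]{Tan} is at least the cutset sphere-packing exponent proposed in \cite[Sec.~V-B]{Tan}. The latter is $\max_P\min_VD(V\|W|P)$, with the minimum over those $V$ for which $I_V(X_1X_2;Y_3)\le R$ or $I_V(X_1;Y_2Y_3|X_2)\le R$. Taking a capacity-achieving $P$ and applying Lemma~\ref{lem:quad} shows that it is at least $\Delta^2/(4K_0)$. Neither exponent is therefore achievable near capacity when $\beta\sigma^2=o(\Delta^2)$.
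\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:upper}}
In this subsection we write $Y$ for $Y_2$ and $Z$ for $Y_3$. The following lemma measures the two losses just described.

\begin{lemma}\label{lem:copy}
Run a code on a noisy degraded channel in which $W_1$ is replaced at each time $i$ by an arbitrary channel $V_i(y|x_1)$. Fix $t\le n$. Given $Y^t$, draw $M'$ from the posterior law of $M$, conditionally independently of everything else, and let $X_i'=f_i(M')$. Put
\[
A=I(M;Y^t|Z^t),\qquad B_i=I(X_{2i};Z_i|M,Z^{i-1}),\qquad B=\sum_{i\le t}B_i .
\]
Then $A+B\ge\omega\sum_{i\le t}I(X_i';Y_i|X_{1i})$.
\end{lemma}
\begin{proof}
Since $M-Y^t-Z^t$ is a Markov chain, $(M',Y^t,Z^t)$ has the same law as $(M,Y^t,Z^t)$. Hence
\begin{equation}\label{eq:copy}
I(M';Y^t|M,Z^t)\le I(M';M,Y^t|Z^t)=I(M';Y^t|Z^t)=A.
\end{equation}
Write $X_i=(X_{1i},X_{2i})$. The channel is memoryless, so $B_i=H(Z_i|M,Z^{i-1})-H(Z_i|X_i)$. Therefore
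\[
H(Y^t|M,Z^t)=\sum_{i\le t}\big[H(Y_i,Z_i|X_i)-H(Z_i|M,Z^{i-1})\big]=\sum_{i\le t}H(Y_i|X_i,Z_i)-B.
\]
Since $X_{2i}$ is a function of $Y^{i-1}$, we also have $H(Y^t|M,M',Z^t)\le\sum_{i\le t}H(Y_i|X_i,X_i',Z_i)$. Subtracting and using \eqref{eq:copy},
\[
A+B\ge\sum_{i\le t}I(X_i';Y_i|X_i,Z_i).
\]
Given $(X_i,X_i',Y_i)$, the output $Z_i$ has law $W_2(\cdot|Y_i,X_{2i})$. So the $i$th term equals $I(X_i';Y_i|X_i)-I(X_i';Z_i|X_i)$. Write $W_2=\omega\delta_{y_3^*}+(1-\omega)W_2'$ with $W_2'$ stochastic. Convexity and data processing give $I(X_i';Z_i|X_i)\le(1-\omega)I(X_i';Y_i|X_i)$. Finally, $I(X_{2i};Y_i|X_{1i})=0$, so
\[
I(X_i';Y_i|X_i)=I(X_i',X_{2i};Y_i|X_{1i})\ge I(X_i';Y_i|X_{1i}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $\beta=\beta(\Delta)$ and $\sigma=\sigma(\Delta)$. We use two elementary facts. First, on any channel, Fano's inequality and $n\Delta\ge1$ show that
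\begin{equation}\label{eq:fano}
\text{error probability}\le\Delta/C\quad\Longrightarrow\quad I(M;Z^n)\ge n(C-3\Delta).
\end{equation}
Second, suppose the channel is changed at $d'$ times, with $\chi^2$-divergence at most $\chi$ from the original for every input. By the Cauchy--Schwarz inequality, the new error probability $\Pe'$ satisfies
\begin{equation}\label{eq:cs}
(\Pe')^2\le\Pe\,e^{d'\chi}.
\end{equation}

{\bf The quadratic bound:} Use $(1-\eps)W+\eps\delta_{(y_2^*,y_3^*)}$ at all times, with $\eps=4\Delta/C$. The cutset bound~\cite{CEG} and convexity give $I(M;Z^n)\le n(1-\eps)C$. So $\Pe'>\Delta/C$ by \eqref{eq:fano}. Now \eqref{eq:cs}, with $\chi=\eps^2/\omega^2$, gives $\Pe\ge(\Delta/C)^2e^{-Kn\Delta^2}$.

It remains to treat the case $\beta\sigma^2\le c_*\Delta^2$, where $c_*\le1$ is a small constant chosen below. Since $\beta,\sigma\ge\Delta$, we then have
\begin{equation}\label{eq:small}
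\beta\le c_*,\qquad\beta\sigma/\Delta\le c_*,\qquad\sigma^2\le c_*\Delta .
\end{equation}
We may assume that $\Pe\le\Delta/C$. Source symbols with the same row of $W_1$ are interchangeable, so we may also assume that the code uses only one symbol for each row. Let $\mu>0$ be the least $\ell_1$-distance between distinct rows. Put
\[
\eps=12\sigma/C,\qquad d=\lceil K_1n\beta\rceil ,
\]
where the constant $K_1$ is chosen below independently of $c_*$. For small $c_*$, \eqref{eq:small} and $n\beta\ge1$ give $\eps\le\min\{\omega,\frac12\}$ and $d\le(K_1+1)n\beta\le n$.

{\bf Choice of the window:} Let $P_i$ be the law of $(X_{1i},X_{2i})$, and let $\bar P$ be the average of the $P_i$. Put $J_i=I(X_{1i};Y_i)$ and $D_i=I(Y_i;Y^{i-1})$. Then $I(M;Y_i|Y^{i-1})=J_i-D_i$, so by \eqref{eq:fano}
\[
\sum_i(J_i-D_i)=I(M;Y^n)\ge I(M;Z^n)\ge n(C-3\Delta).
\]
We have $I(M;Y_i|Y^{i-1})\le I_1(P_i)$ and $I(M;Z_i|Z^{i-1})\le I_2(P_i)$. By concavity, $\bar P$ is feasible for $\sigma(3\Delta)$. So \eqref{eq:scale} gives $\sum_iJ_i\le nI_0(\bar P)\le n(C-3\Delta+3\sigma)$.

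It follows that $\sum_iD_i\le3n\sigma$ and $\sum_iJ_i\ge nC/2$, whence $\sum_i(J_i-D_i/\eps)\ge nC/4$. Partition $\{1,\dots,n\}$ into intervals with lengths between $d$ and $2d$. One of them, $\cI$, satisfies
\begin{equation}\label{eq:window}
\sum_{i\in\cI}(\eps J_i-D_i)\ge\eps|\cI|C/4 .
\end{equation}
Let $t=\max\cI$.

{\bf The relay is uncertain in the window:} Obtain $\tilde Y^n$ from $Y^n$ by replacing each $Y_i$, $i\in\cI$, by $y_2^*$ independently with probability $\eps$. In the window, $\tilde Y_i$ is thus the output of $V=(1-\eps)W_1+\eps\delta_{y_2^*}$. By convexity, $I(M;\tilde Y_i|\tilde Y^{i-1})\le I(X_{1i};\tilde Y_i)\le(1-\eps)J_i$ for $i\in\cI$. So \eqref{eq:window} gives
\begin{equation}\label{eq:drop}
I(M;Y^t|\tilde Y^t)=I(M;Y^t)-I(M;\tilde Y^t)\ge\eps|\cI|C/4 .
\end{equation}

Given $(M,\tilde Y^t)$, the $Y_i$ are independent, with laws that depend only on $(X_{1i},\tilde Y_i)$. The left side of \eqref{eq:drop} is therefore at most $\sum_{i\in\cI}I(X_{1i};Y_i|\tilde Y^t)$. If $\tilde Y_i\ne y_2^*$, then $Y_i=\tilde Y_i$. If $\tilde Y_i=y_2^*$, then for every input, $Y_i\ne y_2^*$ has conditional probability at most $\eps/\omega$. In the latter case the channel from $X_{1i}$ to $Y_i$ is a mixture that gives weight $1-\eps/\omega$ to a constant output. Hence $I(X_{1i};Y_i|\tilde Y^t)\le(\eps/\omega)H(X_{1i}|\tilde Y^t)$, and
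\begin{equation}\label{eq:uncertain}
\sum_{i\in\cI}H(X_{1i}|\tilde Y^t)\ge\omega|\cI|C/4 .
\end{equation}

{\bf An uncertain relay is wasteful:} From now on, run the code on the modified channel, which has $V$ in place of $W_1$ in the window. Drop the tildes, let $P_i$ denote the new input laws, and use the notation of Lemma~\ref{lem:copy}.

Let $p_i=\bbP(X_i'\ne X_{1i})$. We have $H(X_{1i}|Y^t)\le H(X_{1i}|X_i')$. By Fano's inequality, concavity and \eqref{eq:uncertain}, the average of $p_i$ over $\cI$ is at least a constant $p_0>0$ that depends only on $\omega C$ and $|\cX_1|$.

The law of $(X_{1i},X_i',Y_i)$ is symmetric in its first two coordinates. Let $Q_{xx'}$ be the law of $Y_i$ given that these equal $(x,x')$, and write $V_x=V(\cdot|x)$. For $i\in\cI$, Pinsker's inequality and the triangle inequality give
\begin{align*}
I(X_i';Y_i|X_{1i})&=\tfrac12\bbE\big[D(Q_{X_{1i}X_i'}\|V_{X_{1i}})+D(Q_{X_{1i}X_i'}\|V_{X_i'})\big]\\
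&\ge\tfrac18\bbE\|V_{X_{1i}}-V_{X_i'}\|_1^2\ \ge\ \mu^2p_i/32 .
\end{align*}
By Lemma~\ref{lem:copy},
\begin{equation}\label{eq:waste}
A+B\ge c_1d,\qquad c_1:=\omega\mu^2p_0/32 .
\end{equation}

{\bf The code cannot afford the waste:} Suppose that the error probability on the modified channel is at most $\Delta/C$. By data processing and convexity,
\begin{align*}
I(M;Y_i|Y^{i-1})&\le I_1(P_i),\\
I(M;Z_i|Z^{i-1})&\le I(X_{1i}X_{2i};Z_i)-B_i\le I_2(P_i)-B_i+\eps\Lambda\mathbf 1\{i\in\cI\}.
\end{align*}
Also $I(M;Z^t)=I(M;Y^t)-A$. Put $\Delta'=3\Delta+2d\eps\Lambda/n$ and $R'=C-\Delta'$. Then \eqref{eq:fano} gives
\[
nR'\le\sum_iI_1(P_i),\qquad nR'+B\le\sum_iI_2(P_i),\qquad nR'+A\le\sum_{i\le t}I_1(P_i)+\sum_{i>t}I_2(P_i).
\]
Average the $P_i$ before and after $t$ to get a schedule that switches at $t/n$. Average all of them to get a schedule that switches at $0$. By concavity, both are feasible for $\beta(\Delta')$. Hence, by \eqref{eq:scale} and \eqref{eq:small},
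\[
A+B\le2n\beta(\Delta')\le2n\beta\Delta'/\Delta\le6n\beta+48\Lambda c_*d/C .
\]
Choose $K_1=13/c_1$, and take $c_*$ so small that also $48\Lambda c_*/C\le c_1/2$. Then \eqref{eq:waste} yields $d\le12n\beta/c_1$, which contradicts the definition of $d$.

So the error probability on the modified channel exceeds $\Delta/C$. Now \eqref{eq:cs}, with $d'\le2d$ and $\chi=\eps^2/\omega$, gives $\Pe\ge(\Delta/C)^2\exp(-Kn\beta\sigma^2)$.
\end{proof}

\section{The Order of the Reliability Function}\label{sec:order}
\subsection{The Classification}
Let $\cL$ be the set of $\lambda\in[0,1]$ such that $\lambda I_1(P)+(1-\lambda)I_2(P)\le C$ for all $P$. By the minimax theorem, $\cL$ is a nonempty closed interval.

\begin{theorem}\label{thm:order}
Let $W$ be noisy degraded.
\begin{enumerate}
\item[(i)] If $\sigma(0)>0$ or $\beta(0)>0$, then $E(C-\Delta)=\Theta(\Delta^2)$.
\item[(ii)] If $\sigma(\Delta)=O(\Delta)$, then $E(C-\Delta)=\Theta(\Delta^2\beta(\Delta))$.
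\item[(iii)] Suppose that $W_1$ and $W_2$ have positive entries, and that some capacity-achieving distribution uses every relay symbol. If (i) does not apply, then
\[
E(C-\Delta)=\begin{cases}
\Theta(\Delta^2)&\text{if }\cL=\{0\},\\
\Theta(\Delta^{5/2})&\text{if }\cL=\{\lambda\}\text{ with }\lambda>0,\\
\Theta(\Delta^3)&\text{if $\cL$ has more than one point.}
\end{cases}
\]
\end{enumerate}
\end{theorem}

\subsection{Remarks on the Classification}
\begin{enumerate}
\item The condition $\sigma(0)>0$ says that, under some capacity-achieving distribution, either $I_1>C$ or $X_2$ and $Y_2$ are dependent. In particular, the order is $\Delta^2$ whenever the optimal cooperation is visible in the relay's observation.
\item In the last two cases of (iii), $\cL$ describes the boundary of the convex region of attainable pairs $(I_1,I_2)$ at $(C,C)$. A unique supporting line gives $\Delta^{5/2}$, and a corner gives $\Delta^3$.
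\item If $|\cX_2|=2$, the hypothesis on relay symbols can be dropped. A capacity-achieving distribution with constant $X_2$ has $C\le I_2\le(1-\omega)I_1$, so (i) applies.
\end{enumerate}

\subsection{Proof of Theorem~\ref{thm:order}}
\begin{proof}
Parts (i) and (ii) follow from Corollary~\ref{cor:static}(a), Corollary~\ref{cor:dyn} and Theorem~\ref{thm:upper}.

For (iii), let $P^*$ achieve capacity and use every relay symbol. Let $Q_2$ and $Q_3$ be the laws of $Y_2$ and $Y_3$ under $P^*$. Since $\sigma(0)=\beta(0)=0$, we have $I_0(P^*)=I_1(P^*)=I_2(P^*)=C$. In particular, $X_2$ and $Y_2$ are independent under $P^*$. Define the affine functions
\[
\xi_1(P)=\bbE_PD(W_1(\cdot|X_1)\|Q_2)-C,\qquad \xi_2(P)=\bbE_PD(W_3(\cdot|X_1,X_2)\|Q_3)-C,
\]
which vanish at $P^*$. Then $I_0\le C+\xi_1$, and
\begin{equation}\label{eq:expand}
\begin{aligned}
I_1(P)&=C+\xi_1(P)-D(P_{X_2Y_2}\|P_{X_2}\times Q_2),\\
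I_2(P)&=C+\xi_2(P)-D(P_{Y_3}\|Q_3).
\end{aligned}
\end{equation}
Let $P_s=(1-s)P^*+sP$. The laws $P^*_{X_2}$, $Q_2$ and $Q_3$ are positive. Bounding the divergences by $\chi^2$-divergences gives, as $s\downarrow0$,
\begin{equation}\label{eq:pert}
I_k(P_s)=C+s\xi_k(P)+O(s^2),\qquad k=1,2.
\end{equation}
By \eqref{eq:expand} and \eqref{eq:pert}, $\lambda\in\cL$ if and only if $\lambda\xi_1+(1-\lambda)\xi_2\le0$ at each of the finitely many point masses.

{\bf The case $\cL=\{0\}$:} No small positive $\lambda$ belongs to $\cL$, so some point mass $P$ has $\xi_2(P)=0<\xi_1(P)$. Take $s=c\sqrt\Delta$ in \eqref{eq:pert}. Corollary~\ref{cor:static}(b) applies with $\theta$ of order $\sqrt\Delta$ and gives $E(C-\Delta)\ge c\Delta^2$. Theorem~\ref{thm:upper} matches this.

In the other cases, $\cL$ contains some $\lambda>0$. If $P$ is feasible in \eqref{eq:sigma}, then $\xi_2(P)\ge-\Delta$, so $\lambda\xi_1(P)\le(1-\lambda)\Delta$. Hence $\sigma(\Delta)\le\Delta/\lambda$. By (ii), it remains to find the order of $\beta$. Let $R=C-\Delta$.

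{\bf The case of two points $\lambda_1>\lambda_2$ in $\cL$:} Every schedule satisfies
\begin{align*}
&\lambda_2\Phi(1)+(\lambda_1-\lambda_2)\Phi(t)+(1-\lambda_1)\Phi(0)\\
&\qquad=t[\lambda_1I_1+(1-\lambda_1)I_2](P)+(1-t)[\lambda_2I_1+(1-\lambda_2)I_2](P')\le C.
\end{align*}
Therefore $\Delta\le\beta(\Delta)\le\Delta/(\lambda_1-\lambda_2)$.

{\bf The case $\cL=\{\lambda\}$ with $\lambda>0$:} We show that $\beta(\Delta)=\Theta(\sqrt\Delta)$. No smaller number is in $\cL$, so some point mass $P'$ has $\lambda\xi_1+(1-\lambda)\xi_2=0$ and $\xi_2>\xi_1$. If $\lambda=1$, use the schedule with $t=0$ and distribution $P_s'$. If $\lambda<1$, there is also a point mass $P$ on the same line with $\xi_1>\xi_2$. Choose $t$ so that $t\xi_k(P)+(1-t)\xi_k(P')=0$ for $k=1,2$, and use $(t,P_s,P_s')$.

In both cases, \eqref{eq:pert} gives $\Phi(0),\Phi(1)\ge C-Ks^2$ and $\Phi(t)\ge C+cs$ for small $s$. Taking $s$ to be a small multiple of $\sqrt\Delta$ yields $\beta(\Delta)\ge c\sqrt\Delta$.

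For the upper bound, let $\psi=C-\lambda I_1-(1-\lambda)I_2\ge0$. By \eqref{eq:expand}, its zero set $\Pi$ is the polytope of distributions that satisfy the linear equations
\[
\lambda\xi_1+(1-\lambda)\xi_2=0,\qquad P_{X_2Y_2}=P_{X_2}\times Q_2,\qquad\text{and, if }\lambda<1,\quad P_{Y_3}=Q_3 .
\]
By Pinsker's inequality, the residuals of these equations at any $P$ are at most $K\sqrt{\psi(P)}$. Hoffman's theorem~\cite{Hof} says that the distance to the nonempty solution set of a finite linear system is at most a constant times the residuals. So $\operatorname{dist}(P,\Pi)\le K\sqrt{\psi(P)}$.

A schedule that is feasible for $\beta(\Delta)$ satisfies
\[
\lambda(\Phi(1)-R)+(1-\lambda)(\Phi(0)-R)+t\psi(P)+(1-t)\psi(P')=\Delta,
\]
and all four terms are nonnegative. Hence $t\operatorname{dist}(P,\Pi)$ and $(1-t)\operatorname{dist}(P',\Pi)$ are at most $K\sqrt\Delta$. The function $h=I_1-I_2$ is Lipschitz, because the channel has positive entries. Moreover,
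\[
\Phi(t)=\Phi(1)-(1-t)h(P')=\Phi(0)+th(P).
\]
If $h\ge0$ on $\Pi$, the first expression gives $\Phi(t)-R\le\Delta/\lambda+K\sqrt\Delta$. If $h\le0$ on $\Pi$ and $\lambda<1$, the second gives $\Phi(t)-R\le\Delta/(1-\lambda)+K\sqrt\Delta$.

The two remaining possibilities contradict $\beta(0)=0$. If $\lambda=1$ and $h(P')<0$ for some $P'\in\Pi$, then $I_2(P')>I_1(P')=C$. If $\lambda<1$ and $h(P)>0>h(P')$ for some $P,P'\in\Pi$, choose $t$ with $th(P)+(1-t)h(P')=0$. Then $\Phi(0)=\Phi(1)=C<\Phi(t)$.
\end{proof}

\section{Examples}\label{sec:ex}
\begin{enumerate}
\item \emph{Two hops.} Let $W=W_1(y_2|x_1)W_2(y_3|x_2)$ be noisy degraded, with hop capacities $C_1$ and $C_2$. Then $C=\min\{C_1,C_2\}$, $\sigma(\Delta)=C_1-R$ and $\beta(\Delta)=\max\{C_1,C_2\}-R$.
\begin{itemize}
\item If $C_1>C_2$, Theorem~\ref{thm:exact} applies with independent inputs. At high rates, $E(R)$ equals the sphere-packing exponent of the second hop.
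\item If $C_1<C_2$, then $E(C-\Delta)=\Theta(\Delta^2)$.
\item If $C_1=C_2$, then $E(C-\Delta)=\Theta(\Delta^3)$. This covers two identical binary symmetric or binary erasure channels. Here no code improves on the order of \eqref{eq:tan}.
\end{itemize}

\item \emph{Finite blocklength.} In the last case, the smallest backoff from capacity at which $\Pe\le1/n$ is $\Theta((n^{-1}\log n)^{1/3})$ as $n\to\infty$. For $\Delta=c(n^{-1}\log n)^{1/3}$ with $c$ small, Theorem~\ref{thm:upper} gives $\Pe>1/n$. Conversely, ordinary decode-forward with $b=\lceil4C/\Delta\rceil$ blocks of rate $C-\Delta/2$ has $\Pe\le2b\exp(-cn\Delta^3)$, by Gallager's bound and Lemma~\ref{lem:quad}.

\item \emph{The order $\Delta^{5/2}$.} Let $W_1$ be binary symmetric with crossover probability in $(0,\frac12)$, and let $Y_3=(Y',Y'')$. Here $Y'$ is obtained from $Y_2$ through a binary channel with positive entries. Independently, $Y''$ is obtained from $X_2$ through a binary symmetric channel of capacity $C''$. For $q=\bbP(X_1=1)$, let $f_1(q)=I(X_1;Y_2)$ and $f_2(q)=I(X_1;Y')$.

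Choose the channels so that $f_2$ is strictly concave and is not maximized at $\frac12$. A small crossover probability followed by a channel close to a Z-channel will do. Take $q^*$ strictly between the maximizers of $f_1$ and $f_2$, and set $C''=f_1(q^*)-f_2(q^*)\in(0,\log2)$.

We have $I_1\le I_0=f_1(q)$ and $I_2\le f_2(q)+C''$, with equality when $X_2$ is uniform and independent of $X_1$. So $C=f_1(q^*)$, and $\cL$ consists of the unique $\lambda\in(0,1)$ with $\lambda f_1'(q^*)+(1-\lambda)f_2'(q^*)=0$. At $\Delta=0$, strict concavity forces $q=q^*$ in \eqref{eq:beta} and \eqref{eq:sigma}, so $\beta(0)=\sigma(0)=0$. Hence $E(C-\Delta)=\Theta(\Delta^{5/2})$.

\item \emph{The Sato channel.} In this channel, studied numerically in \cite[Sec.~VI]{Tan}, $Y_2=X_1$ and the optimal inputs are dependent. Corollary~\ref{cor:dyn} gives $E(C-\Delta)\ge c\Delta^2$.
\end{enumerate}

\section{Conclusion and Future Work}\label{sec:concl}
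The division by the number of blocks can be avoided entirely on some relay channels. On others it is unavoidable in order of magnitude, and there is one intermediate behavior under the hypotheses of Theorem~\ref{thm:order}(iii). The following questions remain open.
\begin{enumerate}
\item Outside Theorem~\ref{thm:exact}, we determine only the order of $E(C-\Delta)$. We do not know the leading constant, even for two identical binary symmetric channels.
\item For noisy degraded channels covered by no part of Theorem~\ref{thm:order}, we have only the bounds $c\Delta^2\beta\le E(C-\Delta)\le K\min\{\Delta^2,\beta\sigma^2\}$.
\item With self-interference, only the results of Section~\ref{sec:pdf} apply. The relay can then change the quality of its own incoming link, which the window argument does not take into account.
\end{enumerate}

\appendices
\section{Proof of Lemma~\ref{lem:quad}}
Let $\imath=\log\frac{T(Y|A,B)}{P(Y|B)}$. We have
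\[
e^{-E_0}=\bbE\Big[\big(\bbE[e^{-\rho\imath/(1+\rho)}\,|\,B,Y]\big)^{1+\rho}\Big]\le\bbE e^{-\rho\imath}
\]
by Jensen's inequality. Since $\bbE e^{-\imath}\le1$ and $\bbE e^{\imath}\le|\cY|$, we get $\bbE e^{|\imath|}\le1+|\cY|$. For $\rho\le\frac12$, Taylor's formula gives
\[
e^{-\rho\imath}\le1-\rho\imath+\tfrac12\rho^2\imath^2e^{|\imath|/2}\le1-\rho\imath+\tfrac32\rho^2e^{|\imath|}.
\]
Take expectations and use $\log(1+x)\le x$.\hfill$\square$

\end{document}
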